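\documentclass[12pt]{article}
\usepackage{geometry,amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}

\newcommand{\cf}{{\rm cf}}
\newcommand{\Cof}{{\rm Cof}}
\newcommand{\hgt}{{\rm ht}}
\newcommand{\St}{{\rm St}}
\newcommand{\M}{{\mathcal M}}
\newcommand{\N}{{\mathcal N}}
\newcommand{\Q}{{\mathcal Q}}
\newcommand{\R}{{\mathcal R}}
\newcommand{\sword}{0^{\rm sword}}

\title{Measurable cardinals in the cofinality quantifier model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that $C^*$, the inner model built with the cofinality $\omega$ quantifier, can have measurable cardinals. This answers a question of Kennedy, Magidor and V\"a\"an\"anen. In fact $L[U]$ is the $C^*$ of one of its set generic extensions, and so is every model $L[A]$ whose core model is sparse (see Definition~\ref{sparse}).
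\end{abstract}

Let $\Cof$ be the class of ordinals of cofinality $\omega$. Kennedy, Magidor and V\"a\"an\"anen \cite{KMV} introduced the inner model $C^*$, obtained from G\"odel's construction by adding to first order logic a quantifier which says that a linear order has cofinality $\omega$. It is equal to $L[\Cof]$. Thus $C^*$ satisfies ZFC, with Replacement for formulas that mention $\Cof$. The first of the two open problems in \cite[Section 9]{KMV} is the following.

\begin{question}\label{q} Can $C^*$ contain measurable cardinals?
\end{question}

The positive results in the literature concern inner models of $C^*$. It is shown in \cite{KMV} that $C^*$ contains the Dodd--Jensen core model, and that it contains an inner model with a measurable cardinal if $V$ does. Ya'ar \cite{Yaar} obtained inner models of $C^*$ with short sequences of measures, and remarked that not even one measurable cardinal was known to be possible in $C^*$ itself. Welch \cite{Welch} showed that the sharp for a proper class of measurable cardinals belongs to $C^*$ if it exists. These arguments recover a measure from a Prikry sequence that lies in $C^*$, so the cardinal which carries the measure is singular in $C^*$.

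There is also an obstruction. By \cite[Theorem 5.7]{KMV}, there are no measurable cardinals if $V=C^*$. A variant of that argument shows what a positive answer to Question~\ref{q} requires.

\begin{proposition}\label{obstruction} Suppose $\kappa$ is measurable in $C^*$. Then some $\tau>\kappa$ is regular in $C^*$ and has cofinality $\omega$ in $V$.
\end{proposition}
\begin{proof} Assume not. Let $D\in C^*$ be a normal measure on $\kappa$ and set $M=Ult(C^*,D)$. In $C^*$, $M$ is closed under $\kappa$-sequences. So if $\cf^M(\alpha)>\kappa$ then $\cf^{C^*}(\alpha)>\kappa$, and by our assumption $\alpha\notin\Cof$. It follows that
\[
\Cof=\{\alpha:\cf^M(\alpha)\in\Cof\cap(\kappa+1)\}.
\]
As $\Cof\cap(\kappa+1)\in M$, we get $C^*=L[\Cof]\subseteq M$. But $D\notin M$.
\end{proof}

We will therefore change cofinalities above $\kappa$, and use the changes as a code for the measure. Codes of this kind were written over $L$ with Namba forcing in \cite{KMV} and \cite{Yaar2}. There the coding cardinals are cardinals of $L$, so $C^*$ knows where to look. Over $L[U]$ it does not. It starts with only a proper iterate of $L[U]$, and that iterate has many additional cardinals scattered through the coding region. The task is to write a code that can be read from the iterate.

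Our mice are those with measures of order zero, and $K$ is the corresponding core model (see \cite{Zeman}). If $\mu$ is measurable in a mouse $\M$ then $U^\M_\mu$ is the measure on $\mu$ on the sequence of $\M$.

\begin{definition}\label{sparse} A mouse or weasel $\M$ is \textit{isolated} if for every active $\N\trianglelefteq\M$, with top measure $U$ on $\kappa$, there is $B\in U$ such that $B\cap\mu\notin U^\N_\mu$ for all $\mu<\kappa$ that are measurable in $\N$. We say $K$ is \textit{sparse} if $\sword$ does not exist, $K$ is isolated, and the measurable cardinals of $K$ form a set.

Suppose $K$ is sparse. Let $\kappa_K$ and $\lambda_K$ be the minimum and the supremum of its measurable cardinals; both are $\omega$ if there are none. An uncountable regular cardinal $\theta$ is \textit{suitable} if the $K$-regular cardinals in $(\kappa_K,(\lambda_K^+)^K]$ either all have cofinality $<\theta$ or all have cofinality $\geq\theta$.
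\end{definition}

If the measurable cardinals of $\N$ are non-stationary in $\kappa$ then a club serves as $B$. So $K$ is sparse in $L[U]$, in the minimal extender model with a measurable limit of measurable cardinals, and in their set generic extensions. Every regular $\theta>(\lambda_K^+)^K$ is suitable. If $K$ has at most one measurable cardinal then every uncountable regular $\theta$ is suitable. Our main result is the following.

\begin{theorem}\label{main} Suppose $K$ is sparse, $\theta$ is suitable and $A$ is a set of ordinals. Then there is a set generic extension $W$ of $V$ such that $\omega_1^W=\theta$ and
\[
A\in (C^*)^W\subseteq V.
\]
In particular, if $V=L[A]$ then $(C^*)^W=V$.
\end{theorem}

\begin{corollary}\label{cor} Suppose $V=L[U]$, where $U$ is a normal measure on $\kappa$. For every uncountable regular $\theta$ there is a set generic extension in which $\omega_1=\theta$ and $C^*=L[U]$. Consequently the following are equiconsistent over ZFC.
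\begin{enumerate}
\item There is a measurable cardinal.
\item $C^*$ has a measurable cardinal.
\item $\omega_1$ is measurable in $C^*$.
\end{enumerate}
\end{corollary}

More generally, suppose $K$ is sparse and let $A$ code a large enough rank initial segment of $V$. Then every measurable cardinal of $V$ is measurable in $(C^*)^W$. For instance, $C^*$ can have a measurable limit of measurable cardinals.

In Corollary~\ref{cor} the measurable cardinal of $C^*$ can be countable, equal to $\omega_1$, or larger than $\omega_1$. Starting from one measurable cardinal, it cannot be much larger.

\begin{theorem}\label{bound} If $0^\dagger$ does not exist then every measurable cardinal of $C^*$ is less than $\omega_2$.
\end{theorem}

The proof of Theorem~\ref{closure} follows an argument from Sargsyan's work on generic embeddings in extender models \cite{Sargsyan}. To prove that a mouse is iterable in a given model, he passes to a minimal counterexample among the initial segments of its iterates. He iterates that counterexample to a level of a construction done inside the model, and pulls iterability back along the iteration map. In that proof we do this with membership in $C^*$ in place of iterability, and with Prikry sequences in place of background extenders. He also proves and uses the fact that his constructions compute many successor cardinals correctly. A similar fact follows here from weak covering for $K$, and these successors are the places where we write the code.

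The idea of reading Prikry sequences off $\Cof$ is from \cite{KMV}. Cofinality calculations like Lemma~\ref{types} appear in \cite[Section 6]{Welch}, and Lemma~\ref{tail} is related to the Mathias criterion of Fuchs \cite{Fuchs}. The game in Section~\ref{forcing} is of the kind used by Rubin and Shelah \cite{RS}.

\section{On isolated mice}\label{mice}

We assume familiarity with \cite[Chapters 4--7]{Zeman}. We write $\M||\nu$ for the initial segment of $\M$ of ordinal height $\nu$, and $\M|\nu$ for its passive version. If $\gamma$ is the largest cardinal of $\M$ then $\gamma^{+\M}$ is $\hgt(\M)$. A total measure on $\mu$ is indexed at $\mu^{+\M}$, and $\mu$ is not measurable in the ultrapower. Iterations are linear and use fine structural ultrapowers. An iteration is \textit{simple} if it has no truncations. Iterates of isolated mice are isolated, because iteration maps are $\Sigma_1$-elementary.

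We say $\M$ is \textit{$\eta$-sound} if $\eta$ is an infinite cardinal of $\M$ or its height, $\rho_\omega(\M)\leq\eta$, and $\M$ is sound above $\eta$. The \textit{degree} of $(\M,\eta)$ is then the least $n$ such that $\rho_{n+1}(\M)\leq\eta$. We use the following standard facts.

\begin{enumerate}
\item[(M1)] Iterability is absolute between $V$ and its inner models.
\item[(M2)] If $\M$ and $\N$ are $\eta$-sound mice and $\M||\eta=\N||\eta$, then one is an initial segment of the other. If $\M$ is $\eta$-sound, $\eta$ is a cardinal of a universal weasel $\Q$ and $\M||\eta=\Q||\eta$, then $\M\triangleleft\Q$.
\item[(M3)] Suppose $\R$ is $\eta$-sound of degree $n$ and $\pi:\R\to\R'$ is a simple normal iteration whose critical points are $\geq\eta$ and below the current $n$-th projectum. Then $\pi$ maps $\rho_n(\R)$ cofinally into $\rho_n(\R')$. The $n$-th reduct of $\R'$ is the $\Sigma_1$-hull of $\eta$, the critical points and a finite parameter. $\R'$ is $\gamma$-sound for each of its cardinals $\gamma\geq\eta$ that exceeds all the critical points. Finally, $\R$ is the core of $\R'$ above $\eta$, so every inner model containing $\R'$ contains $\R$.
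\item[(M4)] Suppose $\sword$ does not exist. Then this remains true in set generic extensions, and $K$ is the same in all of them. $K$ and its simple iterates of set length are universal. Weak covering holds: if $\beta\geq\omega_2$ is a cardinal of $K$ and $\tau=\beta^{+K}$, then $\cf(\tau)=|\tau|$.
\end{enumerate}

The \textit{type} of a limit ordinal is \textit{countable} or \textit{uncountable}, according to its cofinality in $V$. We consider tuples $(\R,\eta,\delta,d)$ of two kinds.
\begin{enumerate}
\item[(A)] $\R$ is an $\eta$-sound mouse of degree $n$ with $\eta<\hgt(\R)$, $\delta=\rho_n(\R)$, and $d$ is the type of $\delta$.
\item[(B)] $\R=K$ is sparse, $\eta=\kappa_K$, $\delta=(\lambda_K^+)^K$, and every $K$-regular cardinal in $(\eta,\delta]$ has type $d$.
\end{enumerate}
Let $\vartheta$ be the least regular cardinal whose type is not $d$. Thus $\vartheta$ is $\omega$ or $\omega_1$.

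\begin{definition}\label{iteration} The \textit{$\vartheta$-iteration} of $\R$ is the following simple iteration, with models $\R_\alpha$, maps $\pi_{\beta,\alpha}$ and critical points $\gamma_\alpha$. Set $\delta_\alpha=\sup\pi_{0,\alpha}[\delta]$. The \textit{thread} of a measurable cardinal $\mu\in[\eta,\delta_\alpha)$ of $\R_\alpha$ is
\[
\{\beta<\alpha:\pi_{\beta,\alpha}(\gamma_\beta)=\mu\}.
\]
We say $\mu$ is \textit{finished} if its thread has order type $\vartheta\cdot\omega$. At stage $\alpha$ we apply the measure on the least unfinished measurable cardinal in $[\eta,\delta_\alpha)$, and we stop if there is none. A stage is \textit{marked} if it is the $(\vartheta\cdot k)$-th element of its thread for some $k\in[1,\omega)$.
\end{definition}

The definition makes sense for any regular $\vartheta$, and it refers to $V$ only through this ordinal. In particular, the $\vartheta$-iteration of $K$ is definable over $K$.

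\begin{lemma}\label{basic} The $\vartheta$-iteration is normal and terminates. Moreover:
\begin{enumerate}
\item If $\alpha$ is a limit and the thread of $\mu$ is cofinal in $\alpha$, then $\mu=\sup_{\beta<\alpha}\gamma_\beta$. Either $\mu=\gamma_\alpha$, or $\mu$ is finished and all later critical points are above $\mu$.
\item At each stage, only finitely many earlier marked stages lie in threads of unfinished cardinals.
\end{enumerate}
\end{lemma}
\begin{proof} By induction on $\alpha$, the measurable cardinals of $\R_\alpha$ in $[\eta,\sup_{\beta<\alpha}(\gamma_\beta+1))$ are finished. Indeed, those below $\gamma_\beta$ were finished at stage $\beta$, and $\gamma_\beta$ is not measurable afterwards. So the critical points increase.

In clause 1, every ordinal below $\mu$ has a preimage below $\gamma_\beta$ for some $\beta$ in the thread, and this preimage is never moved. So $\mu=\sup_{\beta<\alpha}\gamma_\beta$, and the rest follows from the choice of $\gamma_\alpha$. In particular no thread is longer than $\vartheta\cdot\omega$. If the iteration lasted $\Theta$ steps, for a regular $\Theta>\max(|\delta|,\vartheta)$, then the usual pressing down argument would produce a thread of length $\Theta$. So it terminates.

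For clause 2, suppose $\beta<\beta'<\alpha$ lie in threads of cardinals that are unfinished at $\alpha$. Then $\pi_{\beta,\beta'}(\gamma_\beta)$ is unfinished at $\beta'$, so it is at least $\gamma_{\beta'}$. Hence $\pi_{\beta,\alpha}(\gamma_\beta)\geq\pi_{\beta',\alpha}(\gamma_{\beta'})$. Therefore only finitely many unfinished cardinals have non-empty threads, and each of these threads has finitely many marked stages.
\end{proof}

We use $\infty$ for the last stage. For a measurable cardinal $\mu\in[\eta,\delta_\infty)$ of $\R_\infty$, let $c_\mu$ be the set of critical points at the marked stages of its thread. Then $c_\mu$ is cofinal in $\mu$ and has order type $\omega$. Let $S$ be the union of the sets $c_\mu$. The next lemma shows that $\Cof$ can recognize $S$.

\begin{lemma}\label{types} $S$ is the set of $\gamma\in(\eta,\delta_\infty)$ that are regular and not measurable in $\R_\infty$ and whose type is not $d$.
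\end{lemma}
\begin{proof} We begin with an observation about a limit stage $\alpha$. Let $\gamma\geq\sup_{\beta<\alpha}\gamma_\beta$ be regular in $\R_\alpha$, with $\gamma<\delta_\alpha$ (in case (B) we allow $\gamma=\delta_\alpha$). For large $\beta<\alpha$ let $\bar\gamma_\beta$ be the preimage of $\gamma$ in $\R_\beta$. Then $\bar\gamma_\beta\geq\gamma_\beta$. If $\bar\gamma_\beta>\gamma_\beta$ for all large $\beta$, then each ultrapower map from some point on is continuous at the regular cardinal $\bar\gamma_\beta$. Thus we have:

\medskip\noindent
$(*)$ either the thread of $\gamma$ is cofinal in $\alpha$, or for some $\beta<\alpha$, $\bar\gamma_\beta>\gamma_\beta$ and $\cf(\gamma)=\cf(\bar\gamma_\beta)$.

\medskip\noindent
\textit{Claim.} If $\gamma$ is regular in $\R_\alpha$ and $\max(\eta,\sup_{\beta<\alpha}\gamma_\beta)<\gamma<\delta_\alpha$, then $\gamma$ has type $d$.

\medskip\noindent
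\textit{Proof.} Consider case (A). By (M3), the $n$-th reduct of $\R_\alpha$ is the $\Sigma_1$-hull of $\xi\cup q$ for some $\xi<\gamma$ and some finite $q$. For $\zeta<\delta_\alpha$ let $H_\zeta$ be the set of those values of the $\Sigma_1$ Skolem function, at arguments from $\xi\cup q$, that are witnessed below level $\zeta$. By amenability, $H_\zeta$ is the image of $\xi^{<\omega}$ under a function in $\R_\alpha$. Hence $\sup(H_\zeta\cap\gamma)<\gamma$. These suprema are non-decreasing in $\zeta$ and cofinal in $\gamma$. So $\cf(\gamma)=\cf(\delta_\alpha)=\cf(\delta)$.

In case (B) we allow $\gamma=\delta_\alpha$ and use induction on $\alpha$. For $\alpha=0$ the claim is our hypothesis. For limit $\alpha$ it follows from $(*)$, since the first alternative is excluded by Lemma~\ref{basic}. Suppose $\alpha=\beta+1$, and let $\tau=\cf^{\R_\beta}(\gamma)$. In $\R_\beta$, the ultrapower $\R_\alpha$ is closed under $\gamma_\beta$-sequences, so $\tau>\gamma_\beta$. By GCH in $\R_\beta$ we have $\delta_\alpha<\delta_\beta^{+\R_\beta}$, so $\tau\leq\delta_\beta$. Hence $\tau$ has type $d$, and so does $\gamma$. This proves the claim.

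\medskip
Each $\gamma\in S$ is regular and not measurable in $\R_\infty$, and has cofinality $\vartheta$ by Lemma~\ref{basic}. Conversely, let $\gamma$ be as in the statement. Let $\alpha$ be least such that $\gamma\leq\gamma_\alpha$, or $\alpha=\infty$ if there is no such stage. Then $\gamma$ is regular in $\R_\alpha$ and $\gamma<\delta_\alpha$. By the claim, $\alpha$ is a limit and $\gamma=\sup_{\beta<\alpha}\gamma_\beta$. By $(*)$ and the claim, the thread of $\gamma$ is cofinal in $\alpha$. As $\gamma$ is not measurable in $\R_\infty$, we have $\gamma=\gamma_\alpha$.

Thus $\alpha$ is the $\xi$-th element of its thread for some limit $\xi<\vartheta\cdot\omega$, and $\cf(\xi)=\cf(\gamma)$. Since the type of $\xi$ is not $d$, $\xi=\vartheta\cdot k$ for some $k\geq1$. So $\alpha$ is marked.
\end{proof}

\begin{lemma}\label{tail} Let $B\in\R_\infty$ be a set of ordinals. For all but finitely many pairs $(\xi,\mu)$ with $\xi\in c_\mu$,
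\[
\xi\in B\iff B\cap\mu\in U^{\R_\infty}_\mu.
\]
\end{lemma}
\begin{proof} We prove by induction on $\alpha$ that the same holds for $B\in\R_\alpha$ and those $\mu$ that are finished at $\alpha$.

If $\alpha=\zeta+1$ then the finished cardinals are the same at $\alpha$ as at $\zeta$, and they are below $\gamma_\zeta$. We apply the induction hypothesis to $B\cap\gamma_\zeta\in\R_\zeta$.

Suppose $\alpha$ is a limit and $B=\pi_{\zeta,\alpha}(B_\zeta)$ with $\zeta<\alpha$. Let $\beta<\alpha$ be marked and set $\mu=\pi_{\beta,\alpha}(\gamma_\beta)$. If $\beta\geq\zeta$ then, letting $B_\beta=\pi_{\zeta,\beta}(B_\zeta)$,
\[
\gamma_\beta\in B\iff B_\beta\cap\gamma_\beta\in U^{\R_\beta}_{\gamma_\beta}\iff B\cap\mu\in U^{\R_\alpha}_\mu.
\]
If $\beta<\zeta$ and its thread is finished at $\zeta$, then $\mu<\gamma_\zeta$ and $B\cap\mu=B_\zeta\cap\mu$. The induction hypothesis handles all but finitely many of these $\beta$. By clause 2 of Lemma~\ref{basic}, only finitely many marked stages remain.
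\end{proof}

Call $B\subseteq\gamma$ a \textit{certificate for $\gamma$} if $B\cap S$ is cofinal in $\gamma$ and has order type $\omega$.

\begin{corollary}\label{certificate} Suppose $\R$ is isolated. Then $\gamma$ has a certificate in $\R_\infty$ if and only if $\gamma\in[\eta,\delta_\infty)$ is measurable in $\R_\infty$. If $B\in\R_\infty$ is a certificate for $\gamma$ then
\[
U^{\R_\infty}_\gamma=\{X\in\wp(\gamma)\cap\R_\infty:(B\cap S)\setminus X\text{ is finite}\}.
\]
\end{corollary}
\begin{proof} Given $B\subseteq\gamma$ in $\R_\infty$, let $Y$ be the set of measurable $\mu\in[\eta,\delta_\infty)$ with $B\cap\mu\in U_\mu^{\R_\infty}$. Then $Y\subseteq\gamma+1$, and by Lemma~\ref{tail}, $B\cap S$ differs finitely from $\bigcup_{\mu\in Y}c_\mu$. Hence $B$ is a certificate exactly when $Y=\{\gamma\}$. Since $\R_\infty$ is isolated, there is such a $B$ for each measurable $\gamma\in[\eta,\delta_\infty)$. In that case $B\cap S$ differs finitely from $c_\gamma$, and the last assertion is Lemma~\ref{tail} applied to $X$.
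\end{proof}

\section{An iterate of the core model inside $C^*$}\label{inside}

We now describe a construction that can be done in $C^*$. For a premouse $\N\in C^*$ of height $\gamma$, let $\St(\N)$ be the set of sound mice $\Q\in C^*$ that are $\gamma$-sound and satisfy $\Q||\gamma=\N$. By (M1) it is definable in $C^*$, and by (M2) it is linearly ordered by $\trianglelefteq$.

\begin{definition}\label{construction} Fix a premouse $\N_0\in C^*$, ordinals $\eta<\delta'$ and a type $d$. The \textit{construction over $\N_0$ with parameters $(\eta,\delta',d)$} is the following sequence of premice $\N_\xi$. At limit stages we take unions.

Suppose $\N_\xi$ has height $\gamma$. If $\St(\N_\xi)$ is empty or has a largest element, we stop. Otherwise let $\N^+$ be its union. Let $S_\xi$ be the set of $\tau\in(\eta,\delta')\cap\gamma$ that are regular and not measurable in $\N_\xi$ and whose type is not $d$.

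If there is no $B\in\wp(\gamma)\cap\N^+$ such that $B\cap S_\xi$ is cofinal in $\gamma$ of order type $\omega$, then $\N_{\xi+1}=\N^+$. Otherwise we take the least such $B$, and $\N_{\xi+1}$ is $\N^+$ with top measure
\[
\{X\in\wp(\gamma)\cap\N^+:(B\cap S_\xi)\setminus X\text{ is finite}\}.
\]
We stop if the result is not a premouse.
\end{definition}

The construction is definable over $(C^*,\in,\Cof)$, so all of its models belong to $C^*$.

\begin{lemma}\label{step} Let $(\R,\eta,\delta,d)$ be as in (A) or (B), with $\R$ isolated. Let $\gamma$ be a cardinal of $\R_\infty$, with $\eta\leq\gamma<\delta_\infty$ in case (A). Suppose that $\R_\infty||\gamma$ is the model $\N_\xi$ of a construction with parameters $(\eta,\delta_\infty,d)$. Suppose also that $\St(\N_\xi)$ consists of the $\gamma$-sound proper initial segments of $\R_\infty$, and that their heights are cofinal in $\gamma^{+\R_\infty}$. Then $\N_{\xi+1}=\R_\infty||\gamma^{+\R_\infty}$.
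\end{lemma}
\begin{proof} We have $\N^+=\R_\infty|\gamma^{+\R_\infty}$. By Lemma~\ref{types}, $S_\xi=S\cap\gamma$. By Corollary~\ref{certificate}, the construction adds a measure exactly when $\gamma$ is measurable in $\R_\infty$, and it adds the right one.
\end{proof}

The next theorem is where we use a minimal counterexample in the manner of \cite{Sargsyan}. It needs no smallness assumption on $V$.

\begin{theorem}\label{closure} Suppose $\R$ is an isolated $\eta$-sound mouse and $\R||\eta\in C^*$. Then $\R\in C^*$.
\end{theorem}
\begin{proof} Call $(\R,\eta)$ \textit{bad} if it is a counterexample. Write $(\R',\eta')\prec(\R,\eta)$ if for some simple iterate $\R^*$ of $\R$, either $\R'\triangleleft\R^*$, or $\R'=\R^*$ and $(\R',\eta')$ has smaller degree than $(\R,\eta)$. An infinite $\prec$-descending sequence would give an iteration of a mouse with infinitely many truncations. So, assuming that the theorem fails, we can fix a $\prec$-minimal bad pair $(\R,\eta)$.

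Clearly $\eta<\hgt(\R)$. Let $n$, $\delta$ and $d$ be as in (A), and form the $\vartheta$-iteration of $\R$. By (M3), none of its models belongs to $C^*$.

\medskip\noindent
\textit{Claim 1.} Suppose $\gamma\in[\eta,\delta_\infty)$ is a cardinal of $\R_\infty$ and $\R_\infty||\gamma\in C^*$. Then $\St(\R_\infty||\gamma)$ consists of the $\gamma$-sound proper initial segments of $\R_\infty$.

\medskip\noindent
\textit{Proof.} If $\Q$ is such a segment then $(\Q,\gamma)\prec(\R,\eta)$, so $\Q\in C^*$ by minimality.

Conversely, let $\Q\in\St(\R_\infty||\gamma)$. Let $\alpha$ be least such that $\gamma\leq\gamma_\alpha$, or $\alpha=\infty$ if there is no such stage. Then $\R_\alpha|\gamma^{+\R_\alpha}=\R_\infty|\gamma^{+\R_\infty}$, and $\R_\alpha$ is $\gamma$-sound by (M3). Since $\Q\in C^*$ and $\R_\alpha\notin C^*$, (M2) gives $\Q\triangleleft\R_\alpha$. As $\Q$ projects to $\gamma$, its height is less than $\gamma^{+\R_\alpha}$. So $\Q\triangleleft\R_\infty$.

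\medskip\noindent
\textit{Claim 2.} $\R_\infty||\delta_\infty\in C^*$.

\medskip\noindent
\textit{Proof.} Consider the construction over $\R||\eta=\R_\infty||\eta$ with parameters $(\eta,\delta_\infty,d)$. By Claim 1, Lemma~\ref{step} and induction, it reaches $\R_\infty||\gamma$ for every cardinal $\gamma\in[\eta,\delta_\infty)$ of $\R_\infty$. If there is no largest such $\gamma$, then it reaches their union, which is $\R_\infty||\delta_\infty$.

Suppose $\gamma$ is the largest one, so that $\delta_\infty=\gamma^{+\R_\infty}$. If the heights of the $\gamma$-sound proper initial segments of $\R_\infty$ are cofinal in $\delta_\infty$, we apply Lemma~\ref{step} once more. Otherwise, by acceptability, $\delta_\infty=\hgt(\R_\infty)=\nu+\omega$ for some $\nu$ such that $\R_\infty||\nu$ is $\gamma$-sound. That segment is in $C^*$ by Claim 1. Hence so is $\R_\infty$, which is its rudimentary closure.

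\medskip
As $\R_\infty\notin C^*$, Claim 2 implies that $\delta_\infty=\rho_n(\R_\infty)<\hgt(\R_\infty)$. But then $(\R_\infty,\delta_\infty)$ is a bad pair of degree less than $n$. This contradicts the minimality of $(\R,\eta)$.
\end{proof}

\begin{theorem}\label{copy} Suppose $K$ is sparse and all $K$-regular cardinals in $(\kappa_K,(\lambda_K^+)^K]$ have the same type $d$. Let $\vartheta$ be the least regular cardinal of the other type, and let $K'$ be the last model of the $\vartheta$-iteration of $K$. Then every proper initial segment of $K'$ belongs to $C^*$.
\end{theorem}
\begin{proof} We are in case (B). Consider the construction over $K'||\omega$ with parameters $(\kappa_K,\delta_\infty,d)$. We show by induction that it reaches $K'||\gamma$ for every infinite cardinal $\gamma$ of $K'$. Limit steps are immediate.

Suppose it has reached $K'||\gamma$. By Theorem~\ref{closure}, every $\gamma$-sound initial segment of $K'$ is in $\St(K'||\gamma)$. By (M4), $K'$ is universal, so by (M2) the set $\St(K'||\gamma)$ has no other members. Now apply Lemma~\ref{step}.
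\end{proof}

We also need to know that $K'$ inherits weak covering from $K$.

\begin{lemma}\label{covering} Suppose $K$ is sparse, and set $\lambda=\lambda_K$. Let $j:K\to K'$ be given by a simple normal iteration of set length that is definable over $K$.
\begin{enumerate}
\item If $\alpha>j(\lambda)$ is regular in $K'$ then $\alpha\leq j(\cf^K(\alpha))$.
\item There is a cardinal $\Lambda$ such that $\cf(\alpha)=|\alpha|$ for every successor cardinal $\alpha>\Lambda$ of $K'$. In particular, $\mu^{+K'}=\mu^+$ for every singular cardinal $\mu>\Lambda$.
\end{enumerate}
\end{lemma}
\begin{proof} Every element of $K'$ has the form $j(f)(a)$, where $f\in K$ has domain $[\lambda]^{<\omega}$ and $a\in[j(\lambda)]^{<\omega}$.

For clause 1, work in $K$. Let $\tau=\cf^K(\alpha)$, and let $(j(f_i)(a_i):i<\tau)$ be cofinal in $\alpha$. Set $\vec g=j((f_i:i<\tau))$. Then
\[
\{g_i(a):i<j(\tau),\ a\in[j(\lambda)]^{<\omega}\}\cap\alpha
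\]
belongs to $K'$ and is cofinal in $\alpha$. Its size in $K'$ is at most $\max(j(\tau),j(\lambda))$. So $\alpha\leq j(\tau)$.

For clause 2, let $\Lambda_0>\max(j(\lambda),\omega_2)$ be regular and set $\Lambda=\Lambda_0^+$. Counting pairs $(f,a)$ with GCH in $K$, we get $j(\nu)<\nu^{+K}$ for every $K$-regular $\nu\geq\Lambda_0$. Also $j$ is continuous at every such $\nu$. Hence $j(\nu)=\nu$ if $\nu>\Lambda_0$ is inaccessible in $K$.

Let $\alpha>\Lambda$ be a successor cardinal of $K'$, and let $\tau=\cf^K(\alpha)$. By clause 1, $\alpha\leq j(\tau)$. Since $j(\Lambda_0)<\Lambda$, we get $\tau>\Lambda_0$. Therefore
\[
\tau\leq\alpha\leq j(\tau)<\tau^{+K}.
\]
If $\tau$ were inaccessible in $K$ then $\alpha=j(\tau)$ would be a limit cardinal of $K'$. So $\tau$ is a successor cardinal of $K$, and weak covering gives $\cf(\alpha)=\cf(\tau)=|\tau|=|\alpha|$.

Finally, if $\mu>\Lambda$ is singular and $\mu^{+K'}<\mu^+$, then $\cf(\mu^{+K'})=\mu$, which is impossible.
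\end{proof}

\section{Prescribing the countable cofinalities}\label{forcing}

The code may need uncountably many cardinals. We singularize all of them at once, with a Namba forcing whose generic is an $\omega$-sequence of elements of their product.

\begin{lemma}\label{namba} Let $Z$ be a non-empty set of uncountable regular cardinals. Suppose that $|\prod(Z\cap\nu)|<\nu$ for every uncountable regular $\nu\notin Z$. Then there is a poset which forces that an uncountable regular cardinal $\nu$ of the ground model has cofinality $\omega$ if and only if $\nu\in Z$.
\end{lemma}
\begin{proof} Order $\Pi=\prod Z$ pointwise. A node $s$ of a tree $p\subseteq\Pi^{<\omega}$ \textit{splits} if $\{g:s^\frown g\in p\}$ is cofinal in $\Pi$. The conditions are the non-empty trees in which every node has a splitting extension, ordered by inclusion. The generic adds a branch $(g_n:n<\omega)$. By density, $\{g_n(\tau):n<\omega\}$ is cofinal in $\tau$ for each $\tau\in Z$.

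Fix an uncountable regular $\nu\notin Z$. Call a tree \textit{full} if it is non-empty and all its nodes split.

\medskip\noindent
\textit{Claim.} If $T$ is full and $h:T\to\nu$, then $h$ is bounded on a full subtree of $T$.

\medskip\noindent
\textit{Proof.} For $\alpha<\nu$ consider the following game, which starts at the root of $T$. At a node $t$, player I plays $f\in\Pi$, and player II moves to a node $t^\frown g\in T$ with $g\geq f$. Player II wins if $h<\alpha$ at all nodes visited. The game is closed for II, so it is determined. If II wins it, then the nodes that occur in plays by a winning strategy form a full subtree on which $h<\alpha$.

Towards a contradiction, assume that I has a winning strategy $\sigma_\alpha$ for each $\alpha<\nu$. A position consistent with $\sigma_\alpha$ is determined by its last node, so we may regard $\sigma_\alpha$ as a function from $T$ to $\Pi$.

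Write $\Pi=\Pi_0\times\Pi_1$, where $\Pi_0=\prod(Z\cap\nu)$. The remaining members of $Z$ are regular and greater than $\nu$. So for each $t\in T$ there is $u_t\in\Pi_1$ that bounds the $\Pi_1$-parts of all the $\sigma_\alpha(t)$, $\alpha<\nu$. For $t\in T$ and $f\in\Pi_0$, choose $g(t,f)\geq(f,u_t)$ with $t^\frown g(t,f)\in T$. Let $T_0$ be the closure of the root under the maps $t\mapsto t^\frown g(t,f)$, $f\in\Pi_0$.

Since $|\Pi_0|<\nu$, we have $|T_0|<\nu$. So there is $\alpha<\nu$ such that $h<\alpha$ on $T_0$. Now II defeats $\sigma_\alpha$ by answering at $t$ with $g(t,f)$, where $f$ is the $\Pi_0$-part of $\sigma_\alpha(t)$. This proves the claim.

\medskip
Suppose $p$ forces $\dot F:\omega\to\nu$. By recursion on the length of $t$, we build a full tree $T$ and conditions $p_t$, $t\in T$, such that the stem $s_t$ of $p_t$ splits. Start with $p_\emptyset\leq p$. Given $p_t$, put $t^\frown g$ into $T$ if and only if $s_t{}^\frown g\in p_t$. Then choose $p_{t^\frown g}\leq p_t$ whose stem splits and extends $s_t{}^\frown g$, and which decides $\dot F(|t|)$. Let $h(t^\frown g)$ be the decided value, and set $h(\emptyset)=0$.

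By the claim, $h$ is bounded by some $\alpha<\nu$ on a full subtree $T'$. The downward closure $q$ of $\{s_t:t\in T'\}$ is a condition below $p$. For $t\in T'$, the part of $q$ comparable with $s_t$ is contained in $p_t$. For each $n$, the generic branch through $q$ passes through some $s_t$ with $t\in T'$ of length $n+1$. Hence $q$ forces that the range of $\dot F$ is contained in $\alpha$.
\end{proof}

\section{Measurable cardinals in $C^*$}

\begin{proof}[Proof of Theorem~\ref{main}] Let $\rho$ be an infinite cardinal with $A\subseteq\rho$. Cardinals and cofinalities are computed in $V$ unless we say otherwise.

If the $K$-regular cardinals in $(\kappa_K,(\lambda_K^+)^K]$ have cofinality $<\theta$, set $\vartheta=\theta$. Otherwise they all have cofinality $\geq\theta$, and we set $\vartheta=\omega$. Let $K'$ be the last model of the $\vartheta$-iteration of $K$. Let $\Lambda$ be as in Lemma~\ref{covering}, and large enough to exceed $\theta$, $\rho$ and $(\lambda_K^+)^K$.

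Choose a continuous increasing sequence $(\mu_i:i\leq\rho)$ of singular strong limit cardinals above $\Lambda$ such that for each $i<\rho$,
\begin{enumerate}
\item there is a singular cardinal in $(\mu_i,\mu_{i+1})$, and
\item $\cf(\mu_{i+1})=\omega$ if $i\in A$, and $\cf(\mu_{i+1})=\theta$ if $i\notin A$.
\end{enumerate}
Set $Z=\{\mu_i^+:i\leq\rho\}$. Since $\sword$ does not exist, the singular cardinal hypothesis holds (see \cite{Gitik}). So $2^{\mu_i}=\mu_i^+$ for each $i$.

Let $V_1$ be an extension of $V$ by $Coll(\omega,{<}\theta)$. This poset has size $\theta$ and is $\theta$-cc. So $\omega_1^{V_1}=\theta$, cofinalities $\geq\theta$ are preserved, and $2^{\mu_i}=\mu_i^+$ still holds.

In $V_1$, the set $Z$ satisfies the hypothesis of Lemma~\ref{namba}. To see this, let $\nu\notin Z$ be regular with $Z\cap\nu\neq\emptyset$. As the sequence is continuous and its terms are singular, $Z\cap\nu$ has a largest element $\mu_i^+$. Then
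\[
\Big|\prod(Z\cap\nu)\Big|\leq(\mu_i^+)^\rho\leq2^{\mu_i}=\mu_i^+<\nu.
\]
Let $W$ be an extension of $V_1$ by the poset of that lemma. Then $\omega_1^W=\theta$, and for every limit ordinal $\alpha$,
\begin{equation}\label{pattern}
\cf^W(\alpha)=\omega\iff\cf^V(\alpha)<\theta\ \text{ or }\ \cf^V(\alpha)\in Z.
\end{equation}
Thus $\Cof^W$ is definable over $V$, and $(C^*)^W\subseteq V$. It remains to read $A$ inside $(C^*)^W$.

\medskip\noindent
\textit{Claim 1.} Every proper initial segment of $K'$ belongs to $(C^*)^W$.

\medskip\noindent
\textit{Proof.} By (M4), $K^W=K$, and it is sparse in $W$. By \eqref{pattern} and the suitability of $\theta$, all $K$-regular cardinals in $(\kappa_K,(\lambda_K^+)^K]$ have the same type in $W$. By its choice, $\vartheta$ is the least $W$-regular cardinal of the other type. The $\vartheta$-iteration of $K$ is the same in $V$ and in $W$. So the claim is Theorem~\ref{copy} applied in $W$.

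\medskip\noindent
\textit{Claim 2.} $(\mu_i:i\leq\rho)\in(C^*)^W$.

\medskip\noindent
\textit{Proof.} Let $\alpha>\mu_0$ be a successor cardinal of $K'$. By Lemma~\ref{covering}, $\cf^V(\alpha)=|\alpha|^V$. Hence by \eqref{pattern},
\begin{equation}\label{read}
\alpha\in\Cof^W\iff\alpha\in[\mu_i^+,\mu_i^{++})\text{ for some }i\leq\rho.
\end{equation}

Fix $i<\rho$. Let $\alpha_i$ be the least successor cardinal of $K'$ above $\mu_i$ that is not in $\Cof^W$. Since $\mu_i^{+K'}=\mu_i^+$, \eqref{read} gives $\alpha_i\geq\mu_i^{++}$. If $\sigma\in(\mu_i,\mu_{i+1})$ is singular, then $\sigma^+=\sigma^{+K'}$ is not in $\Cof^W$. So $\alpha_i<\mu_{i+1}$.

By \eqref{read} again, the least successor cardinal of $K'$ above $\alpha_i$ that is in $\Cof^W$ is $\mu_{i+1}^+=\mu_{i+1}^{+K'}$. Its cardinal predecessor in $K'$ is $\mu_{i+1}$.

Thus $\mu_{i+1}$ is obtained from $\mu_i$ by a uniform rule that refers only to $\Cof^W$ and to a fixed initial segment of $K'$. At limit $i$ we take suprema. By Claim 1, this recursion can be carried out in $(C^*)^W$, starting from the parameter $\mu_0$.

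\medskip
By \eqref{pattern} and the choice of the cofinalities of the $\mu_{i+1}$,
\[
A=\{i<\rho:\mu_{i+1}\in\Cof^W\}.
\]
So $A\in(C^*)^W$ by Claim 2.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}] In $L[U]$ we have $V=K$, and $0^\dagger$ does not exist. So no active initial segment of $K$ has a measurable cardinal below its top critical point, and $K$ is sparse. The interval $(\kappa,\kappa^+]$ contains only one regular cardinal, so every uncountable regular $\theta$ is suitable. Also $L[U]=L[A]$ for some $A\subseteq\kappa^+$. The first assertion now follows from Theorem~\ref{main}.

Taking $\theta=\kappa$ shows that clause 3 is consistent if clause 1 is. Clause 3 implies clause 2, and clause 2 says that clause 1 holds in an inner model.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{bound}] Let $D\in C^*$ be a normal measure on $\kappa$. As $0^\dagger$ does not exist, $K$ is the model $L[U]$ with the least possible measurable cardinal $\kappa_0$, and $K$ is sparse. By \cite{Kunen}, $L[D]$ is the $\xi$-th iterate of $K$ for some $\xi$. Let $j:K\to L[D]$ be the iteration map, so that $j(\kappa_0)=\kappa$.

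By Theorem~\ref{copy}, $C^*$ contains the $(\vartheta\cdot\omega)$-th iterate of $K$ for some $\vartheta\leq\omega_1$. If the measurable cardinal of that iterate were less than $\kappa$, then $D$ would yield $0^\dagger$. Hence $\xi\leq\omega_1\cdot\omega$.

By Proposition~\ref{obstruction}, some $\tau>\kappa$ is regular in $C^*$ and has cofinality $\omega$. It is regular in $L[D]$. Let $\nu=\cf^K(\tau)$. By Lemma~\ref{covering}, $\tau\leq j(\nu)$, and so $\nu>\kappa_0$.

By the covering lemma of Dodd and Jensen \cite{DJ}, there is a model $M$, equal to $K$ or to a Prikry extension of $K$ at $\kappa_0$, such that every countable set of ordinals is covered by a set in $M$ of cardinality at most $\omega_1$. Since $\nu$ is regular in $M$ and $\cf(\nu)=\omega$, we get $\nu<\omega_2$.

Every ordinal below $j(\nu)$ is $j(f)(a)$ for some $f:[\kappa_0]^{<\omega}\to\nu$ in $K$ and some finite set $a$ of critical points. In $K$ there are $\nu$ such functions, and there are at most $\omega_1$ critical points. Therefore $\kappa<\tau\leq j(\nu)<\omega_2$.
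\end{proof}

We have not determined whether the hypothesis on $0^\dagger$ can be dropped from Theorem~\ref{bound}, or whether Theorem~\ref{main} holds when $K$ is isolated and has a proper class of measurable cardinals.

\end{document}
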